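\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\title[Grothendieck--Teichm\"uller group and conics]
{The Grothendieck--Teichm\"uller group and arrangements of conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\GT}{\widehat{\mathrm{GT}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Pu}{\mathcal{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Out}{\mathrm{Out}}
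\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Pol}{\mathsf{Pol}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\rout}{\rtimes^{\mathrm{out}}}

\begin{document}

\begin{abstract}
We extend to the whole profinite Grothendieck--Teichm\"uller group
the outer Galois action on the fundamental group of the plane minus
any finite set of rational lines and rational parabolas with parallel axes.
We do the same for projective space minus a quadric and finitely many hyperplanes.
The proof first reaches lines through the torsion points of the Legendre family.
It then obtains the conic as the fixed locus of a polarity on an aspherical space of flags.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The absolute Galois group $G_\Q$ embeds into the profinite
Grothendieck--Teichm\"uller group $\GT$ (\cite{Dr,Ih}).
Whether the two groups are equal is the central question of the subject (cf.~\cite{LS2}).
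Write $\pi(U)$ for the geometric \'etale fundamental group of a variety $U$ over $\Q$.
Equality would give, for every $U$, a positive answer to the following problem:
\begin{center}
\it does the Galois action $G_\Q\to\Out\,\pi(U)$ extend to $\GT$?
\end{center}
Two lines of earlier work bear on it.
\begin{itemize}
\item
The answer is positive for the moduli spaces $M_{0,n}$ (\cite{Dr,HS}).
Lochak, Nakamura and Schneps \cite{LNS} have recently made $\GT$ act
on the mapping class groups of any genus with at most one marked point.
Tsujimura \cite{Ts} studied its action on the open subsets of the line
that are given by Belyi maps.
\item
A sufficiently rich system of plane curves leaves room only for $G_\Q$.
Pop \cite{Po} proved this for the complements of all curves defined over $\Q$,
and Pop and Topaz \cite{PT} for complements of lines with algebraic coefficients.
\end{itemize}
Complements of plane curves of small degree are therefore a natural test of the equality.
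We solve the problem for a class of such complements in degree two.
No genericity is assumed: the curves may have any pattern of tangencies and multiple points.

\begin{thm}\label{thm:parabolas}
Let $T\subset\Q$ be finite and let $q_1,\dots,q_r\in\Q[t]$ have degree at most $2$. Put
$$U=\{(t,z)\in\A^2\mid t\notin T,\ z\neq q_1(t),\dots,q_r(t)\}.$$
Then $G_\Q\to\Out\,\pi(U)$ extends to a continuous homomorphism $\GT\to\Out\,\pi(U)$.
\end{thm}

Our second result is a projective version in any dimension.

\begin{thm}\label{thm:quadric}
The same holds when $U$ is the complement in $\PP^n$, $n\geq2$, of finitely many
hyperplanes defined over $\Q$ and of one quadric over $\Q$ which has rank at least $3$
and a smooth rational point.
\end{thm}

Both are deduced from a statement about braid monodromy.
Let $\Pol_d$ consist of $\infty$ and of all polynomials in $\Q[t]$ of degree at most $d$.
We view it as a family of marked points on the line, parametrized by $t$.
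Its geometric monodromy group is a closed subgroup $D_d$ of
$\varprojlim\pi(M_{0,S})$, where $S$ runs over the finite subsets of $\Pol_d$.
Let $\Pu(\Pol_d)$ be the natural extension of $\GT$ by this limit (see \S\ref{sec:giso}).

\begin{thm}\label{thm:key}
There is a closed subgroup $\E_2\subset\Pu(\Pol_2)$ which contains the image of
$G_{\Q(t)}$ and fits into an exact sequence
$$1\to D_2\to\E_2\to\GT\to1.$$
\end{thm}

We do not know the analogue for $d\geq3$, and we do not decide whether $\GT=G_\Q$.

The proof has three steps.

(i). The torsion points of the Legendre curve are the cusps of a tower of coverings,
so $\GT$ acts compatibly with their monodromy.
We show that torsion points of large order imitate a generic point in every finite quotient.
This is a topological counterpart of Hilbert irreducibility over torsion points (cf.~\cite{Za}).

(ii). Near a point of order $3$ the group law becomes linear.
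This gives the analogue of Theorem \ref{thm:key} for $\Pol_1$.

(iii). The lines joining a moving point $p$ of the plane to the rational points
form a family which is linear when $p$ moves on a line.
So $\GT$ acts on the fundamental group of the space of generic flags, and the action
commutes with projective duality.
A conic is the fixed locus of a polarity on this space.
We recover its monodromy group as the centralizer of an involution.
The cohomological treatment of involutions goes back to Serre,
and was applied to $\GT$ by Lochak and Schneps \cite{LS1}.

In \S\ref{sec:giso} we set up the language.
The three steps occupy \S\ref{sec:legendre}, \S\ref{sec:lines} and \S\ref{sec:flags}.
Theorems \ref{thm:parabolas} and \ref{thm:quadric} are proved in \S\ref{sec:proofs}.
Appendix \ref{app} contains a lemma on coverings.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
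\section{$g$-isomorphisms of punctured lines}\label{sec:giso}

For a finite set $S$ put $\Gamma_S=\pi(M_{0,S})$.
It is the profinite pure mapping class group of the sphere marked by $S$, and it is centre-free.
For $|S|\geq4$ there are continuous homomorphisms $\GT\to\Out\,\Gamma_S$
with the following properties (\cite{Dr,Ih,HS,BHR}).
\begin{enumerate}
\item[(a)] They are injective, extend the Galois action, and are compatible with
bijections of the sets $S$ and with forgetting points.
\item[(b)] Given $g\in\GT$ and a system of disjoint simple closed curves,
some representative of $g$ raises their Dehn twists to a common power in $\hat\Z^\times$
and preserves, for each complementary region, the closure of the subgroup
supported in that region.
\end{enumerate}
We also use two facts on a non-abelian free profinite group of finite rank (\cite{HR,RZ}).
\begin{enumerate}
\item[(c)] If $x$ belongs to a basis, every nontrivial closed subgroup of
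$\overline{\langle x\rangle}$ has normalizer $\overline{\langle x\rangle}$.
Every nontrivial closed normal subgroup has trivial centralizer.
\end{enumerate}
Iterated bundles of punctured lines are aspherical.
Their fundamental groups are good in the sense of \cite[I, \S2.6]{Se},
and their homotopy sequences stay exact after profinite completion.
If a group $H$ acts outerly on a centre-free group $\pi$, we write
$\pi\rout H=\Aut\,\pi\times_{\Out\,\pi}H$. It is an extension of $H$ by $\pi$.

Let $\Omega$ be an algebraically closed subfield of $\mathbb C$.
A {\it configuration} is a countable subset $A\subset\PP^1(\Omega)$ with at least four points.
For a finite set $S$ of points put
$$\pi_S=\pi(\PP^1\setminus S)=\ker(\Gamma_{S\sqcup\{*\}}\to\Gamma_S).$$
We define $\pi_A$ and $\Gamma_A$ as limits over the finite subsets of $A$.

\begin{defn}
Let $g\in\GT$. A {\it $g$-isomorphism} between finite configurations $S$ and $S'$ is
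a bijection $S\to S'$, together with an outer isomorphism $\pi_S\to\pi_{S'}$ which is
the restriction of an isomorphism $\Gamma_{S\sqcup\{*\}}\to\Gamma_{S'\sqcup\{*\}}$
in the class determined by $g$ and the bijection.
A $g$-isomorphism between arbitrary configurations is a bijection together with
a compatible system of $g$-isomorphisms on the finite subsets.

We write $\G(A)$ for the group of all $g$-automorphisms of $A$, with $g$ varying,
and $\Pu(A)$ for the subgroup which fixes every point.
\end{defn}

By (b), a $g$-isomorphism carries the inertia subgroups at a point to those at its image.
A $g$-isomorphism determines $g$, and we have
\begin{equation}\label{eq:pure}
1\to\Gamma_A\to\Pu(A)\to\GT\to1,\qquad
\Pu(A\sqcup\{a\})=\pi_A\rout\Pu(A).
\end{equation}
To see this, it is enough to check that a representative of $g$ on $\Gamma_{S\sqcup\{*\}}$
which is trivial on $\pi_S$ is trivial.
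This is clear for $|S|=3$.
For larger $S$, induction shows that it is trivial after forgetting a point $a\in S$.
So $g=1$, and the representative is conjugation by an element of the free kernel
of forgetting $a$. This element centralizes the intersection of that kernel with $\pi_S$,
and is trivial by (c).

M\"obius transformations and paths in $M_{0,S}$ induce $1$-isomorphisms.
Suppose that $\Omega=\bar F$, with $F$ finitely generated over $\Q$, and that $A$ is $G_F$-stable.
By (a) we have the {\it monodromy} $\rho:G_F\to\G(A)$, which lies over $G_\Q\subset\GT$.

By a {\it place} we mean an extension to $\Omega$ of a divisorial valuation of $F/\Q$.
If reduction at a place is injective on $A$, specialization is a $1$-isomorphism
from $A$ to its reduction, equivariant for the decomposition group.
Two points {\it collide} if they have the same reduction.
Suppose that inertia fixes $x,a,b,c$ and that $a,b,c$ have distinct reductions.
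Then $x$ collides with $a$ exactly when inertia acts on these four points
through nontrivial powers of a twist about $\{x,a\}$.
Hence the following holds.
\begin{enumerate}
\item[(d)] Assume that inertia fixes $A$ pointwise.
An element of $\G(A)$ which normalizes the image of inertia, and fixes three points
$a,b,c$ with distinct reductions, preserves the set of points colliding with $a$.
\end{enumerate}
We say that a place {\it isolates} $\{a,a'\}$ in a finite set $S$ if its inertia fixes $S$
pointwise and $a,a'$ is the only colliding pair.
The image of inertia is then open in an inertia subgroup at $a'$ of
$\pi_{S\setminus\{a\}}\subset\Gamma_S$.

\begin{lem}\label{lem:rigid}
Let $A'\subset A$ be configurations and let $\gamma\in\Gamma_A$ be trivial on $A'$.
Suppose that, for every finite $S\subset A$ and $a\in S\setminus A'$, there are a point
$a'\in A'\setminus S$ and a place which isolates $\{a,a'\}$ in $S\cup\{a'\}$
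and whose inertia commutes with $\gamma$. Then $\gamma=1$.

In particular $\gamma=1$ if $F$ is purely transcendental over $\Q$,
$A'=\PP^1(\Q)\subset A\subset\PP^1(F)$, and $\gamma$ is trivial on $A'$ and commutes with
the geometric monodromy.
\end{lem}

\begin{proof}
We may assume that $S$ contains four points of $A'$.
We show that $\gamma$ is trivial on $S$ by induction on $|S\setminus A'|$.
By induction, its restriction to $S\cup\{a'\}$ lies in the free kernel of forgetting $a$.
By (c) it is a power of a loop about $a'$. It therefore dies when $a'$ is forgotten.

For the last assertion, note that $a$ is a non-constant function.
A component of the divisor $a=a'$ has the required property for all but finitely many $a'\in\Q$.
\end{proof}

\begin{lem}\label{lem:merge}
Suppose that a place isolates $\{a,a'\}$ in $S$, where $|S|\geq5$, and that
$\beta\in\Pu(S)$ normalizes the image of inertia.
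Then the restrictions of $\beta$ to $S\setminus\{a\}$ and $S\setminus\{a'\}$
specialize to the same automorphism of the reduction $\bar S$.
\end{lem}

\begin{proof}
Let $\ZZ\subset\Pu(S)$ be the normalizer.
By (c), $\ZZ\cap\Gamma_S$ is the image of the fundamental group of a punctured
tubular neighbourhood of the divisor $a=a'$.
The two homomorphisms $\ZZ\to\Pu(\bar S)$ agree on this normal subgroup
and map it onto $\Gamma_{\bar S}$.
So their values at $\beta$ differ by a central element of $\Gamma_{\bar S}$, which is trivial.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Torsion points and generic points of the Legendre curve}\label{sec:legendre}

\begin{nota}
Let $\lambda,x_1,x_2$ be algebraically independent.
For $n=0,1,2$ put $F_n=\Q(\lambda,x_1,\dots,x_n)$.
On the curve $E:y^2=x(x-1)(x-\lambda)$ choose points $P_i$ with $x(P_i)=x_i$. Put
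$$\Lambda_{n,m}=\{R\mid mR\in\Z P_1+\dots+\Z P_n\},\qquad
\Lambda_n=\bigcup_m\Lambda_{n,m},\qquad A_n=x(\Lambda_n).$$
The configuration $A_n$ is the union, over even $m$, of the finite sets
$$S_{n,m}=\Bigl\{x(R)\Bigm| mR=\sum a_iP_i,\ |a_i|\leq m^2\Bigr\}.$$
A permutation of $A_n$ (resp.\ $S_{n,m}$) is {\it additive} if it comes from an automorphism
of $\Lambda_n$ (resp.\ $\Lambda_{n,m}$) which sends each $P_i$ to $\pm P_i$.

Let $V_n$ be the pro-variety of those $(\lambda,x_1,\dots,x_n)$, $\lambda\neq0,1$,
for which the $P_i$ are linearly independent over $\Z$. Put $Y_n=\pi(V_n)$.
\end{nota}

The geometric monodromy of $A_n$ factors through $Y_n$, and we have
$$1\to\pi_{A_n}\to Y_{n+1}\to Y_n\to1\qquad(n=0,1).$$
Let $K$ be the kernel of the map from $\pi_{A_n}$ to the orbifold fundamental group
$\pi(E)\rtimes\{\pm1\}$ of $E/\{\pm1\}$.
For a point $Q$ of odd prime order $\ell$, choose an inertia subgroup
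$I_Q\subset\pi_{A_n}$ at $x(Q)$.
Its normalizer $Z_Q$ in $Y_{n+1}$ is the decomposition group of a place $x_{n+1}=x(Q)$, by (c).
For fixed $\ell$ all these groups are conjugate in $Y_{n+1}$,
since the monodromy of $E$ is transitive on the points of order $\ell$.

\begin{lem}\label{lem:hilbert}
Let $N$ be an open normal subgroup of $Y_{n+1}$.
Then $K\subset NZ_Q$ for all sufficiently large $\ell$.
\end{lem}

\begin{proof}
The subgroup $N$ comes from a bundle $V'\to V$ with fibre $\PP^1\setminus S_{n,m}$,
where $V$ is defined by finitely many conditions $\sum a_iP_i\neq0$.
For large $\ell$, the image of $Z_Q$ in $\pi(V')$ is that of the fundamental group of the smooth
connected divisor on which $P_{n+1}$ has order $\ell$.

Give $P_1,\dots,P_n$ torsion values which satisfy the conditions defining $V$.
Pull $V'$ back to a modular curve on which these values are defined, and replace $\PP^1$ by $E$.
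Topologically we obtain a bundle with fibre $(\R^2\setminus\Sigma)/\Z^2$,
where $\Sigma\subset\frac1k\Z^2$ for some $k$.
Its monodromy is the linear action of a subgroup $\Delta\subset\mathrm{SL}_2(\Z)$ of finite index.
Its fundamental group $G$ is the group of lifts of elements of $\Delta$ to the universal covering
$M$ of the fibre.
The subgroup $K'=\pi_1(\R^2\setminus\Sigma)$ has dense image in the image of $K$.
Let $N'\subset G$ be the inverse image of $N$, and let $q\in M$ lie over $(1/\ell,1/\ell)$.
The stabilizer of $q$ maps into a conjugate of the image of $Z_Q$.
So it suffices to prove $K'q\subset N'q$.

Choose $c_0>0$ such that both elementary matrices with entry $c_0$ lie in $\Delta$,
and put $c=c_0[G:N']$.
The strips $\R\times(\frac jk,\frac{j+1}k)$ lift isomorphically to $M$.
For each lifted strip, $N'$ contains elements which preserve it and act on it by
$$(u,v)\mapsto(u+cv,v)\qquad\text{and}\qquad(u,v)\mapsto(u+c,v).$$
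The same holds for vertical strips.

Let $\ell>3ck$. Let $\mathcal H\subset\R^2\setminus\Sigma$ be the grid of horizontal
and vertical lines whose constant coordinate lies in $(\frac1\ell+\frac c\ell\Z)\setminus\Z$.
On a line $v=b/\ell$ with $\ell\nmid b$, the two maps above generate the translations by
$\frac c\ell\Z$; likewise on vertical lines.
Hence every edge path in $\mathcal H$ which starts at $(1/\ell,1/\ell)$ lifts to a path
from $q$ to a point of $N'q$.
Each rectangle of the grid contains at most one point of $\Sigma$.
So $\pi_1(\mathcal H)\to K'$ is onto, and the claim follows.
\end{proof}

\begin{prop}\label{prop:elliptic}
For $n=0,1,2$ there is a profinite extension $\Y_n$ of $\GT$ by $Y_n$,
together with continuous homomorphisms
$$G_{F_n}\to\Y_n\xrightarrow{\ \rho_n\ }\G(A_n)$$
over $\GT$ whose composite is the monodromy.
The image of $\rho_n$ is additive, and $\Y_{n+1}=\pi_{A_n}\rout\Y_n$.
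\end{prop}

\begin{proof}
{\it The case $n=0$:}
Put $\Y_0=\Pu(S_{0,2})$, where $S_{0,2}=\{0,1,\lambda,\infty\}$.
Represent $e\in\Y_0$, lying over $g$, by an automorphism of $U_1=\pi_{S_{0,2}}$
which normalizes a fixed inertia subgroup $I_\infty$.
This representative is unique up to $I_\infty$.
It acts on the quotient $\pi(E)\rtimes\{\pm1\}$ through a linear automorphism of $\pi(E)$.
So it preserves the inverse image $U_m\supset I_\infty$ of $m\pi(E)\rtimes\{\pm1\}$.
The subgroup $U_m\cong\pi_{S_{0,2m}}$ corresponds to the Latt\`es covering $x(R)\mapsto x(mR)$.
By Lemma \ref{lem:cover}, $e$ induces a $g$-automorphism $e_m$ of $S_{0,2m}$.
It is additive and fixes $S_{0,2}$ pointwise.
If $e$ comes from $G_{F_0}$, then $e_m$ is the monodromy.

The endomorphism $e\mapsto e_k|_{S_{0,2}}$ of $\Y_0$ is the identity on $Y_0$ and on $\GT$.
It is thus the identity, since $Y_0$ is centre-free.
In other words, the surjection $U_k\to U_1$ which fills in punctures commutes with $e$,
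up to $I_\infty$.
The inverse image of $U_m$ under this surjection is $U_{mk}$.
Hence $e_{mk}$ restricts to $e_m$, and the $e_m$ define $\rho_0(e)$.

Now let $n=0$ or $1$, and put $\Y_{n+1}=\pi_{A_n}\rout\Y_n$.
It contains $Y_{n+1}$, receives $G_{F_{n+1}}$, and normalizes $K$.
We let it act on $A_n$ through $\rho_n$.
We claim that for each $e\in\Y_{n+1}$ over $g$ there is a unique additive $g$-automorphism
$\beta$ of $A_{n+1}$ which extends $\rho_n(e)$ and satisfies
\begin{equation}\label{eq:conj}
\beta\rho(\kappa)\beta^{-1}=\rho(e\kappa e^{-1})\qquad(\kappa\in K).
\end{equation}
Granting this, put $\rho_{n+1}(e)=\beta$.
Uniqueness shows that this is a homomorphism extending the monodromy.
It is continuous because its graph is closed.

Reduction at a place $x_{n+1}=x(Q)$ is a retraction $\spe:\Lambda_{n+1}\to\Lambda_n$.
After changing the sign of $Q$ we have $\spe(P_{n+1})=Q$.
If $Q$ has prime order $\ell>2m^2$, it maps $S=S_{n+1,m}$ bijectively onto
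$$S'=\Bigl\{x(R)\Bigm| mR=\sum_{i\leq n}a_iP_i+aQ,\ |a_i|,|a|\leq m^2\Bigr\}\subset A_n.$$

{\it Uniqueness:}
Let $\gamma$ be the quotient of two solutions.
Its permutation comes from an automorphism $\varepsilon$ of $\Lambda_{n+1}$,
which we may take to be the identity on $\Lambda_n$.
Since $\gamma$ commutes with $\rho(I_Q)$, (d) gives $\spe(\varepsilon R)=\pm\spe(R)$ for all $R$.
A group is not the union of two proper subgroups, so $\spe\circ\varepsilon=\spe$.
These retractions separate the points of $\Lambda_{n+1}$; hence $\varepsilon=1$.
Lemma \ref{lem:rigid} now gives $\gamma=1$: take $A'=A_n$, take $\ell$ large,
and let $a'$ be the reduction of $a$.

{\it Existence:}
By compactness it suffices to find an additive $g$-automorphism $\beta$ of $S=S_{n+1,m}$
which extends $\rho_n(e)|_{S_{n,m}}$ and satisfies \eqref{eq:conj} modulo a given
open normal subgroup $O\subset\G(S)$.
Choose an open subgroup $N\subset Y_{n+1}$, normal in $\Y_{n+1}$, whose image in $\G(S)$
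lies in $O$. Choose $\ell>2m^2$ as in Lemma \ref{lem:hilbert}.

The problem is unchanged if we multiply $e$ by an element of $Y_{n+1}$.
As $e$ is additive, we may therefore assume that it normalizes $I_Q$, and hence $Z_Q$.
Then $\rho_n(e)$ fixes $x(Q)$ and preserves $S'$.
Let $\beta$ be its transport to $S$ under specialization.
It extends $\rho_n(e)|_{S_{n,m}}$.
It is additive, because $\Lambda_{n+1,m}=\Lambda_{n,m}\oplus\Z P'$ for a point $P'$ with
$mP'=P_{n+1}$ and $\spe(P')\in\Z Q$.
Since specialization is $Z_Q$-equivariant, \eqref{eq:conj} holds on $S$ for all elements of $Z_Q$.
Modulo $O$ it then holds for all elements of $NZ_Q\supset K$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Polynomials of degree one}\label{sec:lines}

We use the following results of Mochizuki \cite[Proposition 1.2, Corollary 2.7(iii)]{Mo}.
Consider a hyperbolic curve with stable reduction over a strictly henselian
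discretely valued field of residue characteristic $0$.
Each component of the special fibre defines a conjugacy class of
{\it verticial} subgroups of the geometric fundamental group.
These subgroups are their own normalizers.
An automorphism permutes them if it permutes the cuspidal inertia subgroups
and is compatible with the outer action of the inertia group of the field,
up to an automorphism of that group.

\begin{prop}\label{prop:lines}
There is a closed subgroup $\E_1\subset\Pu(\Pol_1)$ which contains the image of $G_{\Q(t)}$
and is an extension of $\GT$ by $D_1$.
\end{prop}

\begin{proof}
Let $P_0\in E$ have order $3$ and put $x_0=x(P_0)$.
Let $v$ be a place $x_1=x_0$ of $F_1$.
Extend it to a place $w$ of $F_2$ by the Gauss valuation with respect to
$$t=(x_2-x_0)/(x_1-x_0).$$
Choose the signs of $P_1,P_2$ so that both reduce to $P_0$.
The kernel $\Lambda'$ of reduction on $\Lambda_2$ is a $\Q$-vector space with basis
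$P_1-P_0$, $P_2-P_0$.
The set of points of $A_2$ colliding with $x_0$ is $B=x(P_0+\Lambda')$.
The function $x$ is \'etale at $P_0$, and the formal logarithm of $E$ is additive.
So the coordinate $(x-x_0)/(x_1-x_0)$ reduces $B\cup\{\infty\}$ bijectively onto $\Pol_1$.

Let $I_v\subset Y_1$ be the inertia group of $v$, and let $\ZZ_1$ be its normalizer in $\Y_1$.
Then $\ZZ_1\to\GT$ is onto, since $\Y_1$ permutes the inertia subgroups at points of order $3$,
and these are conjugate in $Y_1$.

Let $H\subset\pi_{A_1}$ be the decomposition group of $w$.
For large $m$, its image in $\pi_{S_{1,m}}$ is verticial.
It belongs to the component of the stable reduction at $v$ which carries the point $x_0$.
The group $\ZZ_1$ fixes $x_0$.
By the results just quoted and compactness, $\ZZ_1$ preserves the conjugacy class of $H$,
and $H$ is its own normalizer in $\pi_{A_1}$.

Let $\ZZ_2\subset\Y_2$ consist of the elements which lie over $\ZZ_1$ and normalize $H$.
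It is an extension of $\ZZ_1$ by $H$, and it contains the image of the decomposition group of $w$.
The geometric decomposition group of $w$ in $Y_2$ contains $H$ and maps onto $\ZZ_1\cap Y_1$.
It is therefore equal to $\ZZ_2\cap Y_2$.

The inertia group $I_w\subset Y_2$ centralizes $H$ and maps onto $I_v$.
The centralizer of $H$ in $\pi_{A_1}$ is trivial.
So $I_w$ is the whole centralizer of $H$ in the inverse image of $I_v$,
and $\ZZ_2$ normalizes it.
By (d), $\rho_2(\ZZ_2)$ preserves $B$.
The underlying automorphisms of $\Lambda_2$, normalized to fix $P_0$,
then preserve $\Lambda'$ and fix $P_1$ and $P_2$.
Thus they fix $B$ pointwise.

Restriction to $B\cup\{\infty\}$ and specialization now give a homomorphism
$\ZZ_2\to\Pu(\Pol_1)$. Let $\E_1$ be its image.
The residue field of $w$ is $\Q(\lambda,x_0,t)$, a regular extension of $\Q(t)$.
So the decomposition group of $w$ maps onto $G_{\Q(t)}$, and its geometric part maps onto $D_1$.
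This proves the claim.
\end{proof}

The group $D_1$ acts trivially on the constant configuration $\PP^1(\Q)\subset\Pol_1$.
We therefore obtain a homomorphism
$$s:\GT\to\Pu(\PP^1(\Q))$$
which extends the Galois action.

\begin{prop}\label{prop:invariance}
(1). Let $u,v\in\Q+\Q t$ with $v\neq0$.
Under $a\mapsto u+av$, the action of $\E_1$ on $(u+\Q v)\cup\{\infty\}$ corresponds to $s$.

(2). Every $s(g)$ commutes with $\mathrm{PGL}_2(\Q)$.
\end{prop}

\begin{proof}
Restriction to $\PP^1(\Q)\cup\{t\}$ identifies $D_1$ with $\pi_{\PP^1(\Q)}$.
By \eqref{eq:pure}, conjugation by $\E_1$ induces the outer action $s$ on this group.
So, given $g$ and $c\in\Q$, some $\beta\in\E_1$ over $g$ normalizes the inertia group at $t=c$.

(1). The group $D_1$ acts trivially on $(u+\Q v)\cup\{\infty\}$.
So the action in question corresponds to a homomorphism $s_{u,v}:\GT\to\Pu(\PP^1(\Q))$.
Suppose that $v(c)\neq0$.
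In a finite set of points $u+av$, replace these points, one at a time,
by the constants $u(c)+av(c)$.
Apply Lemma \ref{lem:merge} to $\beta$ at each replacement.
We find that $a\mapsto u(c)+av(c)$ carries $s_{u,v}$ to $s$.
Taking $(u,v)=(t,1)$ and $(0,t)$, and varying $c$, we see that $s$ commutes with all affine maps.
Hence $s_{u,v}=s$.

(2). Let $u,v$ be linearly independent.
Division by $v$ identifies $\Q v\cup\{\infty,u\}$ with $\PP^1(\Q)\cup\{u/v\}$.
By (1), the outer action on $D_1$ is given by $s$ in the coordinate $u/v$,
as well as in the coordinate $t$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Flags and the polarity}\label{sec:flags}

In this section we prove Theorem \ref{thm:key}.

\begin{nota}
Let $\Fl$ be the variety of pairs $(p,l)$, where $l$ is a line in $\PP^2$ and $p\in l$.
We use the coordinates $p=(x,y)$ and the slope $\mu$ of $l$.
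The polarity with respect to the conic $y=x^2$ is the involution
$$\sigma(p,l)=(l^\perp,p^\perp),\qquad\sigma(x,y,\mu)=(\mu/2,\ \mu x-y,\ 2x).$$
Its fixed locus is the curve $C$ of flags tangent to the conic, parametrized by $(t,t^2,2t)$.

Let $\Fl^\circ$ be the pro-variety of flags such that $p$ lies on no rational line
and $l$ contains no rational point. It is stable under $\sigma$.
The pro-curve $C^\circ=C\cap\Fl^\circ$ is the affine $t$-line
with all numbers of degree at most $2$ removed.
We take as base point a geometric generic point of $C$, and put $\Pi=\pi(\Fl^\circ)$.
\end{nota}

Over $\Fl^\circ$ we have two families of pairwise distinct points,
\begin{align*}
B_1&=\{a+bx+cy\mid a,b,c\in\Q\}\cup\{\infty\},\\
B_2&=\Bigl\{\frac{y-b}{x-a}\Bigm|a,b\in\Q\Bigr\}\cup\PP^1(\Q)\cup\{\mu\}.
\end{align*}
The second lives in the pencil of lines through $p$.
It consists of $l$ and of the lines joining $p$ to the points of $\PP^2(\Q)$.
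Let $B_3$ and $B_4$ be the pull-backs of $B_1$ and $B_2$ by $\sigma$.
Each $B_i$ contains $\PP^1(\Q)$.

Choosing $x$, $y$ and $\mu$ in turn presents $\Fl^\circ$ as a limit of
iterated bundles of punctured lines.
The successive sets of punctures are
\begin{equation}\label{eq:tower}
\PP^1(\Q),\qquad(\Q+\Q x)\cup\{\infty\},\qquad B_2\setminus\{\mu\}.
\end{equation}
By \eqref{eq:pure}, the monodromy $\Pi\to\Gamma_{B_1}\times\Gamma_{B_2}$ is injective.
We regard $\Pi$ as a subgroup of $\prod_{i=1}^4\Gamma_{B_i}$.

\begin{defn}
Let $\NN\subset\prod_{i=1}^4\Pu(B_i)$ consist of the quadruples which normalize $\Pi$,
and whose members all lie over one element $g\in\GT$ and restrict to $s(g)$ on $\PP^1(\Q)$.
\end{defn}

This closed subgroup contains the image of the arithmetic fundamental group of $\Fl^\circ$.
The involution $\sigma$ acts on it by exchanging factors, and induces the identity on $\GT$.

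\begin{prop}\label{prop:flags}
The sequence $1\to\Pi\to\NN\to\GT\to1$ is exact.
\end{prop}

\begin{proof}
{\it Surjectivity:}
By compactness we may replace the $B_i$ by finite subsets $S_i$, and $\Pi$ by its image.
These families are defined on a dense open subset $V\subset\Fl$.
For a rational line $l_0$ and a rational point $p_0\notin l_0$, consider the curve
$$Z=\{(p,l)\mid p\in l_0,\ p_0\in l\}.$$
Suppose that a smooth irreducible variety dominates $\PP^2$.
Then the inverse image of a general line is irreducible, and its fundamental group
maps onto that of the variety (\cite[Theorem 1.1]{FL}).
Apply this first to $p$ and then to $l$.
We find that $\pi(Z\cap V)\to\pi(V)$ is onto for a suitable general rational pair $(l_0,p_0)$.
So, after moving the base point along a path, we may restrict the four families to $Z$.

Choose a coordinate $t$ on $Z$ defined over $\Q$.
We claim that each $S_i|_Z$ is carried into $\Pol_1$ by a M\"obius transformation over $\Q(t)$,
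in such a way that $S_i\cap\PP^1(\Q)$ goes into one of the sets $(u+\Q v)\cup\{\infty\}$.

For $S_1$, clear the common denominator of $x$ and $y$.
For $S_2$, choose rational affine coordinates for which $l_0$ is the line at infinity.
Then $p$ is a direction $(u:v)$ with $u,v\in\Q+\Q t$.
The line joining $p$ to $(a,b)$ has the coordinate $av-bu$ in the pencil.
This applies to all the members of $S_2$, because $l_0$ is general and $l$ joins $p$ to $p_0$.
Collinear points $(a,b)$ give points of an affine line in $\Q+\Q t$.
The cases of $S_3$ and $S_4$ follow, since $\sigma Z$ is a curve of the same kind.
This proves the claim.

Now take an element of $\E_1$ over $g$ and restrict it to these four subsets of $\Pol_1$.
The resulting quadruple normalizes the image of $D_1$, which is the image of $\Pi$.
By Proposition \ref{prop:invariance}, it acts as $s(g)$ on each $S_i\cap\PP^1(\Q)$.

{\it The kernel:}
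Let $\beta\in\NN$ lie over $1$.
We go up the tower \eqref{eq:tower}, using the last assertion of Lemma \ref{lem:rigid}.

By \eqref{eq:pure}, after multiplication by an element of $\Pi$,
$\beta$ is trivial on $\PP^1(\Q)\cup\{x\}$.
It then acts trivially on the quotient of $\Pi$ given by the $x$-line.
So it commutes with the monodromy of $(\Q+\Q x)\cup\{\infty\}$,
and is trivial on this configuration.

A second multiplication by an element of $\Pi$ makes $\beta$ trivial
on $(\Q+\Q x)\cup\{\infty,y\}$.
It then acts trivially on the quotient of $\Pi$ given by the $(x,y)$-plane.
So it is trivial on $B_1$ and on $B_2\setminus\{\mu\}$.

A third multiplication makes it trivial on $B_2$ as well.
It then centralizes $\Pi$, and is trivial on $B_3$ and $B_4$.
\end{proof}

\begin{lem}\label{lem:smith}
In $\tilde\Pi=\Pi\rtimes\langle\sigma\rangle$, every involution is $\Pi$-conjugate to $\sigma$.
The centralizer of $\sigma$ in $\Pi$ is the image of $\pi(C^\circ)$.
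\end{lem}

\begin{proof}
Write $\Fl^\circ$ as the limit of $\sigma$-stable open subsets $V\subset\Fl$.
For small $V$, an open subgroup $H\subset\tilde\Pi$ defines a finite covering $V_H$
of the orbifold $[V/\sigma]$. We have
\begin{equation}\label{eq:coh}
H^i(H,\F_2)=\varinjlim_V H^i(V_H,\F_2).
\end{equation}
For $H\subset\Pi$, this follows by computing the limit on the cofinal system of
iterated bundles \eqref{eq:tower}, which are aspherical with good fundamental groups.
The general case follows from the Hochschild--Serre spectral sequence.

Suppose that an involution $\tau$ is not conjugate to $\sigma$.
By compactness, all sufficiently small open subgroups $H$ containing $\tau$
contain no conjugate of $\sigma$.
The fixed locus $C\cap V$ is connected, so $V_H$ is then a manifold of real dimension $6$.
By \eqref{eq:coh}, $H^7(H,\F_2)=0$.
Passing to the limit over $H$ gives $H^7(\langle\tau\rangle,\F_2)=0$, a contradiction.

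The image $D$ of $\pi(C^\circ)$ centralizes $\sigma$.
Conversely, let $\gamma\in\Pi$ centralize $\sigma$.
Let $N\subset\Pi$ be open and normal in $\tilde\Pi$.
The involution $\sigma$ acts on the manifold $V_N$.
It fixes both the base point $b$ and the point $\gamma b$.

Suppose that these points lie on different components of the fixed locus.
In degrees above $6$, restriction of equivariant cohomology to the fixed locus is an isomorphism.
So some class in $H^7_{\langle\sigma\rangle}(V_N,\F_2)$ is nonzero at $b$ and zero at $\gamma b$.
By \eqref{eq:coh}, after shrinking $V$, it comes from $H^7(N\langle\sigma\rangle,\F_2)$.
Its two values are then its restrictions to $\langle\sigma\rangle$ and to
$\gamma\langle\sigma\rangle\gamma^{-1}$.
These subgroups are equal, a contradiction.

So $b$ and $\gamma b$ lie on one component of the inverse image of $C\cap V$.
This means that $\gamma\in DN$. As $N$ is arbitrary, $\gamma\in D$.
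\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:key}.}
Let $e\in\NN$.
In $\NN\rtimes\langle\sigma\rangle$, the involution $e\sigma e^{-1}$ lies in $\Pi\sigma$,
by Proposition \ref{prop:flags}.
By Lemma \ref{lem:smith}, some element of $\Pi e$ commutes with $\sigma$.
Hence the fixed subgroup $\NN^\sigma$ is an extension of $\GT$ by the image of $\pi(C^\circ)$.
It contains the image of $G_{\Q(t)}$, because $\sigma$ is defined over $\Q$ and fixes $C$ pointwise.
The restriction of the family $B_1$ to $C$ is $\Pol_2$.
We take for $\E_2$ the projection of $\NN^\sigma$ to the first factor.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Complements of conics and quadrics}\label{sec:proofs}

\noindent{\bf Proof of Theorem \ref{thm:parabolas}.}
Let $X$ be the pro-surface of points $(t,z)$ such that $t\in C^\circ$ and $z\neq q(t)$
for all $q\in\Pol_2$.
The group $\pi(X)$ is an extension of $\pi(C^\circ)$ by $\pi_{\Pol_2}$. Put
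$$W=\pi_{\Pol_2}\rout D_2,\qquad
\mathcal W=\pi_{\Pol_2}\rout\E_2\subset\Pu(\Pol_2\sqcup\{z\}).$$
Then $\mathcal W$ is an extension of $\GT$ by $W$ which receives $G_{\Q(t,z)}$,
and $W$ is a quotient of $\pi(X)$.
It suffices to show that $\pi(U)$ is the quotient of $W$ by a normal subgroup of $\mathcal W$.

Fix an inertia subgroup $I\subset\pi_{\Pol_2}$ at $z=\infty$.
Let $\tilde Z$, $Z$ and $\ZZ$ be its normalizers in $\pi(X)$, $W$ and $\mathcal W$.
By (c), $\tilde Z=\pi(C^\circ)\times I$ is the fundamental group of a punctured
neighbourhood of $z=\infty$, and it maps onto $Z$.
The functions $t$ and $z$ define
$$\theta:\pi(X)\to\pi(\A^1\setminus T)\times\pi(\mathbb G_m).$$
The two components of $\theta$ can be read from the configurations
$\PP^1(\Q)\cup\{t\}$ and $\{0,1,\infty,z\}$.
So $\theta$ factors through $W$, and its kernel in $W$ is normal in $\mathcal W$.

The group $\tilde Z\cap\ker\theta$ is normally generated by meridians
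of the vertical lines which are removed in $X$ but not in $U$.
Hence the kernel of $\pi(X)\to\pi(U)$ is normally generated by $\tilde Z\cap\ker\theta$
and by the inertia subgroups of $\pi_{\Pol_2}$ at the points other than $q_1,\dots,q_r,\infty$.

The kernel of $\pi(X)\to W$ meets $\pi_{\Pol_2}$ trivially, and so centralizes it.
It is therefore contained in $\tilde Z\cap\ker\theta$.
Thus $\pi(U)$ is the quotient of $W$ by the closed normal subgroup generated by
$Z\cap\ker\theta$ and those inertia subgroups.
The group $\ZZ$ normalizes this subgroup.
We have $\mathcal W=W\ZZ$, because $\mathcal W$ fixes the point $\infty$.
So the subgroup is normal in $\mathcal W$.
\qed

\begin{rem}
The action constructed above is compatible with the standard action on $\pi(M_{0,S})$
for the maps $U\to M_{0,S}$ given by subsets $S\subset\Pol_2\sqcup\{z\}$.
If $0,1\in T$, this includes $t:U\to\PP^1\setminus\{0,1,\infty\}$.
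In that case $\GT$ acts faithfully on $\pi(U)$.
\end{rem}

\noindent{\bf Proof of Theorem \ref{thm:quadric}.}
Suppose first that $n=2$.
The conic has a rational point, so in suitable rational affine coordinates it is $z=t^2$.
Let $U'$ be the affine part of $U$. Theorem \ref{thm:parabolas} applies to $U'$.
If the line at infinity belongs to the arrangement, we are done.
Otherwise we must show that $\mathcal W$ preserves the normal closure of its meridian in $\pi(U')$.

Let $l$ be a general chord through two rational points of the conic.
It is the graph of an element $q\in\Pol_1$.
The curve $l\cap U'$ is the $t$-line minus finitely many rational points.
A loop about $t=\infty$ in this curve is the meridian in question.

Let $Z_q\subset W$ and $\ZZ_q\subset\mathcal W$ be the normalizers of an inertia subgroup at $q$.
We have $\mathcal W=W\ZZ_q$.
The map $Z_q\to\pi(U')$ factors as
$$Z_q\twoheadrightarrow\pi_{\PP^1(\Q)}\twoheadrightarrow\pi(l\cap U')\to\pi(U').$$
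The group $\ZZ_q$ acts on $\pi_{\PP^1(\Q)}$ by $g$-automorphisms which fix $\infty$.
So it preserves the conjugacy class of the inertia subgroup at $\infty$, as required.

For $n>2$, the rational points of the quadric are Zariski dense in it.
So the rational planes through a smooth rational point of the quadric are
Zariski dense among all planes.
A general such plane $P$ meets the quadric in a smooth conic with a rational point.
By the Zariski--Lefschetz theorem, $\pi(P\cap U)\to\pi(U)$ is an isomorphism.
It is compatible with the outer Galois actions, so the case $n=2$ applies.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{On coverings of genus zero}\label{app}

The following lemma was used in Proposition \ref{prop:elliptic}.
Passing to the configuration spaces of a covering and filling in divisors
is a technique from combinatorial anabelian geometry (cf.~\cite{Ts}).

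\begin{lem}\label{lem:cover}
Let $S$ be finite, and let $e\in\Aut\,\pi_S$ represent an element of $\Pu(S)$ over $g$.
Suppose that $e$ preserves an open subgroup $U$ whose covering
$f:\PP^1\setminus S'\to\PP^1\setminus S$ has genus zero.
Then $e|_U$ is a $g$-automorphism of $S'$.
\end{lem}

\begin{proof}
Put $n=|S'|+1$ and $[n]=\{1,\dots,n\}$.
Let $\Pi_n=\ker(\Gamma_{S\sqcup[n]}\to\Gamma_S)$, with its projections $p_i:\Pi_n\to\pi_S$.
Place the $n$ new points in a small disc.
Let $B\subset\Pi_n$ be the closure of the pure braid group of this disc.

{\it Step 1.}
By (b), some representative $\tilde e$ of $g$ on $\Gamma_{S\sqcup[n]}$ preserves both $B$
and the subgroup supported outside the disc.
The latter subgroup commutes with $B$.
The $n$ forgetful maps to $\Gamma_{S\sqcup\{*\}}$ agree on it and are surjective on it.
Adjusting $\tilde e$ by one of its elements, we obtain $p_i\tilde e=ep_i$ for all $i$.
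So $\tilde e$ preserves $H=\bigcap_ip_i^{-1}(U)$.
This is the fundamental group of
$$\{(z_1,\dots,z_n)\in(\PP^1\setminus S')^n\mid f(z_i)\neq f(z_j)\text{ for }i\neq j\}.$$

{\it Step 2.}
Fill in the divisors $z_i\in S'$ and the non-diagonal components of $f(z_i)=f(z_j)$.
The result is the space of $n$ distinct points of $\PP^1$,
whose fundamental group is $\Gamma_{[n]}\times\Z/2$.
We claim that $\tilde e$ descends to this quotient of $H$.

By (b), $\tilde e$ preserves the conjugacy class of the twist group about any pair
$\{i,a\}$ with $i\in[n]$ and $a\in S\sqcup[n]$.
This is a single $\Pi_n$-conjugacy class, as the centralizer of the twist maps onto $\Gamma_S$.
It remains to recognize the diagonal components.

Let $I_{ij}\subset B$ be the twist group about $\{i,j\}$.
The conjugate $\gamma I_{ij}\gamma^{-1}$, $\gamma\in\Pi_n$, belongs to the component $z_i=z_j$
exactly when $\delta=p_j(\gamma)p_i(\gamma)^{-1}$ lies in $U$.
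By (c), the image under $(p_i,p_j)$ of its normalizer in $\Pi_n$
is the graph of conjugation by $\delta$.
So $\tilde e$ replaces $\delta$ by $e(\delta)$. This proves the claim.

Dividing by the centre, we obtain an automorphism $e'$ of $\Gamma_{[n]}$.
On $B$, the quotient map $H\to\Gamma_{[n]}$ is surjective.
It coincides there with forgetting $S$, because $f$ is injective on the lifted disc.
By (a), $e'$ represents $g$.

{\it Step 3.}
Take disjoint small discs about the points of $S$.
In each, put as many of the points $1,\dots,n-1$ as there are points of $S'$ above its centre.
Let $J\subset\Pi_n$ be the closure of the group which pushes the point $n$ outside these discs.
It is the kernel of forgetting $n$ on the subgroup supported outside the discs.
Its normalizer maps onto $\Gamma_S$.
By (b), $\tilde e$ therefore permutes the $\Pi_n$-conjugates of $J$.

For each conjugate $J'$, the projection $p_n$ identifies $J'\cap H$ with $U$.
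We thus get a map
$$\phi_{J'}:U\to\ker(\Gamma_{[n]}\to\Gamma_{[n-1]}).$$
Since $H$ is open, $J'$ is $H$-conjugate to a conjugate of $J$ by an ordinary braid.
Such a conjugate corresponds to a choice of lifts of the points $1,\dots,n-1$
to the discs about $S'$.
If each of these discs receives one lift, $\phi_{J'}$ is induced by an
orientation-preserving homeomorphism up to conjugation in $\Gamma_{[n]}$,
and is a $1$-isomorphism.
Otherwise $\phi_{J'}$ kills an inertia subgroup.

Choose $J'$ of the first kind.
We have $\phi_{\tilde e(J')}\circ e|_U=e'\circ\phi_{J'}$.
So $\phi_{\tilde e(J')}$ is injective, and is a $1$-isomorphism as well.
Hence $e|_U$ is a $g$-automorphism.
\end{proof}

\end{document}
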